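# Oblique and Asymmetric Water Entry of Plates and Wedges for the Incompressible Euler Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wagner's problem of the self-similar entry of a solid into an ideal liquid, without symmetry and without a small parameter. This is a free boundary problem for the two-dimensional incompressible Euler equations in an unbounded domain. In the plane of the velocity it becomes a problem in a bounded domain, where the pressure is the torsion function and the length of its gradient equals the radius of curvature of the boundary. We prove that a semi-infinite plate admits an entry flow, with bounded velocity and tangential separation at the edge, for every inclination and every direction of entry. We also prove that every wedge, however it is tilted, has a direction of entry for which there is an attached flow with bounded velocity.

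## 1. Introduction

This paper treats the existence of flows generated by a plate or a wedge that enters a liquid at constant velocity. The problem is the basic model for the slamming of ships and the ditching of aircraft. It goes back to Wagner [17], and its oblique version was taken up by Garabedian [9].

We identify $\mathbb R^2$ with $\mathbb C$ and neglect gravity and surface tension. The velocity $U$ and the pressure $\mathcal P$ satisfy
$$U_\tau+(U\cdot\nabla)U+\nabla\mathcal P=0,\qquad \operatorname{div}U=\operatorname{curl}U=0,\tag{1.1}$$
where $\tau$ is the time. We work in the frame of the body
$$W=\{re^{i\varphi}: r\ge0,\ 0\le\varphi\le\theta_w\},\qquad 0\le\theta_w<\pi ,$$
which is a plate if $\theta_w=0$ and a wedge otherwise. At $\tau=0$ the liquid has constant velocity $V\neq0$ and fills the sector
$$S=\{-re^{i\varphi}: r>0,\ \gamma_0<\varphi<\gamma_1\},\qquad \Theta:=\gamma_1-\gamma_0\in(0,\pi].$$
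We assume $0<\gamma_1<\pi$ and $\theta_w<\gamma_0+\pi$, so that the liquid touches the body only at the origin $O$. Water entry is the case $\Theta=\pi$. The angle $\pi-\gamma_1$ is the deadrise angle of the face lying on the positive real axis.

**Problem 1 (Initial-Boundary Value Problem).** *Find a liquid region outside $W$ and a solution of (1.1) in it, starting from $S$ and $V$, such that the normal velocity vanishes on the body, and the free surface moves with the liquid and carries zero pressure.*

The data contain no length. We therefore look for a liquid region $\tau\Omega$ and a solution $(U,\mathcal P)(\tau,x)=(u,p)(z)$ with $z=x/\tau$.

**Problem 2 (Self-Similar Problem).** *Find a domain $\Omega\subset\mathbb C\setminus W$, bounded by a Jordan curve through $\infty$, and bounded functions $u,p\in C(\overline\Omega)$ such that $\bar u$ is holomorphic and*
$$\begin{aligned}&((u-z)\cdot\nabla)u+\nabla p=0&&\text{in }\Omega,\\ &u\cdot n=0&&\text{on }\partial\Omega\cap W,\\ &p=0,\quad (u-z)\cdot n=0&&\text{on }\partial\Omega\setminus W.\end{aligned}\tag{1.2}$$
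*As $z\to\infty$, we require that $(u,p)\to(V,0)$ and that $\partial\Omega$ be asymptotic to $\partial(V+S)$.*

Here $n$ is the normal, and the conditions containing it are imposed away from the corners. The boundedness of $u$ is the Kutta condition at $O$. It holds if the liquid leaves the body tangentially at $O$, or if both faces are wetted and $O$ is a stagnation point. We construct flows of the first kind for plates and of the second kind for wedges.

The loss of symmetry brings two difficulties. First, the two sides of the flow need not have comparable size, and the curvature of the free surface may concentrate, so that solutions could degenerate into steady free-streamline flows. Second, the surface behind a plate forms a cavity and a crest. It must be kept from crossing itself or the dry side of the plate.

Our approach takes the velocity as the independent variable and the boundary curvature of the hodograph domain as the unknown. Two moment identities for the defect in the kinematic condition give the signs of the corner angles. An ordinary differential inequality then shows that the speed is monotone along the free surfaces, and this excludes crossings. Monotonicity and the isoperimetric inequality yield compactness. Existence follows from the Leray–Schauder degree, which we compute for thin liquid sectors.

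For the vertical entry of a symmetric wedge, Dobrovol'skaya [4] reduced the problem to an integral equation, and Mackie [14] studied the convexity of the free surface and the bound $\pi/4$ for the contact angle. The existence theory in that case is due to Fraenkel and McLeod; see [8] and Fraenkel–Keady [7]. Without symmetry, there are the special flows of [9] and the asymptotic theory for small deadrise angles; see Howison–Ockendon–Oliver [11]. The full problem has been solved numerically by Chekin [3] and Semenov–Iafrati [15] for wedges, and by Faltinsen–Semenov [6] and Iafrati [12] for plates. Separation and vortex shedding at the apex are studied in [13, 16]. To our knowledge, existence has not been proved before for the plate, or for a wedge with prescribed unequal deadrise angles.

In a related problem without a body, Wu [19] constructed symmetric self-similar waves with one crest. Self-similar capillary waves of small slope were recently obtained in [2].

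Several of our tools are known. The quadratic differential $\Phi$ of §3 is Wagner's, and its explicit form underlies [4, 6, 15, 19]. The function $a$ is the conformal Taylor coefficient of Wu [18]. The use of Jensen's inequality in Lemma 3.1 follows Brezis–Merle [1].

In §2 we pass to the hodograph plane and state the main theorems. In §3 we derive a fixed point equation on the unit circle. In §4 we study the geometry of its solutions and recover the flow. Compactness is proved in §5, and the two theorems in §6 and §7.

## 2. Mathematical Formulation and Main Theorems

### 2.1. The Pressure in the Hodograph Plane

Since $\nabla u$ is symmetric, the first equation in (1.2) reads $dp=(z-u)\cdot du$. If $u$ is the independent variable, this means $z=u+\nabla_up$, and incompressibility becomes $\Delta_up=-2$.

On the image of the free surface, let $e^{i\theta}$ be the outer normal, $\sigma$ the arclength, and $s=|\nabla_up|$. If $p>0$ in the liquid, then
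$$z=u-se^{i\theta},\qquad dz=-\big(ds+i(s\,d\theta-d\sigma)\big)e^{i\theta}.$$
Hence the kinematic condition is $d\sigma=s\,d\theta$.

**Problem 3 (Free Boundary Problem in the Hodograph Plane).** *Find a domain bounded by segments of the lines carrying the wetted faces and by two arcs $\Gamma_1,\Gamma_2$ meeting at $V$ with interior angle $\pi+\Theta$, with the following property. If $\Delta p=-2$, with $p=0$ on the arcs and $\partial_np=0$ on the segments, then $|\nabla p|$ equals the radius of curvature on the arcs, and $u+\nabla p=0$ at the image of $O$.*

This derivation only motivates the construction. We verify (1.2) directly in §4.2.

### 2.2. Main Theorems

**Theorem 2.1 (Oblique Entry of a Plate).** *Let $\theta_w=0$, $0<\Theta\le\pi$, and $0<\gamma_1<\pi$. Let $\alpha=\arg V$ satisfy*
$$\max\{0,\gamma_0\}<\alpha<\gamma_1.\tag{2.1}$$
*Then Problem 2 has a solution with the following properties:*

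1. *The liquid wets the lower side of a segment $[O,P_1]$. The free surface consists of three arcs, which join $P_1$ to $\infty$, a crest $P_2$ to $\infty$, and $P_2$ to $O$. They meet the plate only at $P_1$ and $O$, and the last arc is tangent to the plate at $O$.*
2. *Away from their end points, the arcs are smooth and bend strictly away from the liquid. The contact angle at $P_1$ lies in $(0,\pi/4)$, and the angle of the crest lies in $(0,\pi/2)$.*
3. *$p>0$ in $\Omega$, $|u|\le|P_1|$, and $|V|<|u(O)|<|P_1|$.*
4. *$|u-V|\asymp|z|^{-1-\pi/\Theta}$ as $z\to\infty$.*

**Theorem 2.2 (Entry of an Asymmetric Wedge).** *Let $0<\Theta\le\pi$ and $\gamma_1,\gamma_2\in(0,\Theta)$, with $\theta_w=\gamma_1+\gamma_2-\Theta>0$. Then there is $\alpha\in(0,\theta_w)$ such that, whenever $\arg V=\alpha$, Problem 2 has a solution with the following properties:*

1. *The liquid wets segments $[O,P_1]$ and $[O,P_2]$ of the two faces. The free surface consists of two arcs, which join $P_1$ and $P_2$ to $\infty$.*
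2. *Away from their end points, the arcs are smooth and bend strictly away from the liquid. Both contact angles lie in $(0,\pi/4)$.*
3. *$p>0$ in $\Omega$, and $|u|\asymp|z|^{\theta_w/(2\pi-\theta_w)}$ as $z\to O$.*
4. *$|u-V|\asymp|z|^{-1-\pi/\Theta}$ as $z\to\infty$.*

For water entry, $\Theta=\pi$, the scope of these statements is the following.

(a) A plate penetrates the water exactly when $\gamma_0<\alpha<\gamma_1$. If $\alpha=0$, it slides along itself and causes no disturbance. The case $\alpha<0$ reduces to (2.1) by reflection. Thus Theorem 2.1 covers every entry of a plate.

(b) Theorem 2.2 covers every pair of positive deadrise angles $\pi-\gamma_1,\pi-\gamma_2$ with sum less than $\pi$. The direction $\alpha$ is part of the solution, since stagnation at the apex is one scalar constraint.

(c) We do not prove uniqueness, and we do not treat wedge flows that are singular at the apex.

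## 3. The Fixed Point Problem

Let $\mathbb D$ be the unit disc and $\mathbb D^+$ its upper half. We identify $\mathbb T=\mathbb R/2\pi\mathbb Z$ with $\partial\mathbb D$ through $e^{it}$, and extend functions on $(0,\pi)$ evenly. The letters $C$ and $\kappa$ denote positive constants, and $H^r$ is the Hardy space [5]. Put
$$\mathcal H[m](\zeta)=\frac1{2\pi}\int_{\mathbb T}\frac{e^{it}+\zeta}{e^{it}-\zeta}\,dm(t),\qquad q_t(\zeta)=1-2\zeta\cos t+\zeta^2 .$$

### 3.1. Maps with Prescribed Boundary Curvature

Let $\vartheta$ be an even real measure on $\mathbb T$ of mass $2\pi\omega$, with $0<\omega\le1$. Define $f$ on $\mathbb D^+$ by
$$f(0)=0,\qquad f'=\zeta^{\omega-1}E,\qquad E(\zeta)=\exp\Big(-\frac1\pi\int_{\mathbb T}\log(1-\zeta e^{-it})\,d\vartheta(t)\Big).\tag{3.1}$$
Then $f=\zeta^\omega f_0$, where $f_0$ is holomorphic in $\mathbb D$ with real coefficients. Thus $|f|$ and $|f'|$ are defined in all of $\mathbb D$, and near the real axis we continue $f$ analytically. We have $1+\zeta f''/f'=\mathcal H[\vartheta]$. For $t\in(0,\pi)$ not an atom, the boundary value of $\arg(\zeta f')$ is
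$$\theta(t)=\tfrac12\vartheta([-t,t]).$$
If $\vartheta-m\delta_{t_0}\ge0$ near $t_0$, then (3.1) gives
$$|E(\zeta)|\ge\kappa|\zeta-e^{it_0}|^{-m/\pi}\quad\text{near }e^{it_0}.\tag{3.2}$$

Suppose that $E\in H^1$, so that $f_0\in C(\overline{\mathbb D})$. Let $F$ be holomorphic in $\mathbb D$, with real coefficients and $\operatorname{Re}F=|f|^2/2$ on $\mathbb T$. Set
$$\Pi=\operatorname{Re}F-\tfrac12|f|^2,\qquad Z=\frac{F'}{f'}=\bar f+\frac{2\Pi_\zeta}{f'},\qquad \Phi=\zeta^2Z'f'=\zeta^2F''-\zeta F'\,\frac{\zeta f''}{f'}.\tag{3.3}$$
The flow will be $u=f$, $z=\bar Z$, $p=\Pi$. The function $\Phi$ is holomorphic in $\mathbb D$. Since $-\Delta\Pi=2|f'|^2$ and $\Pi=0$ on $\mathbb T$, we have $\Pi>0$ in $\mathbb D$, and its inner normal derivative is
$$a(t)=\frac1\pi\int_{\mathbb D}\frac{1-|\zeta|^2}{|e^{it}-\zeta|^2}\,|f'|^2\,dA.\tag{3.4}$$

We call $\vartheta$ *subcritical* if $\vartheta(\{t\})<\pi/2$ for every $t$. A weakly convergent sequence $\vartheta_n\rightharpoonup\vartheta$ is *tame* if there are nonnegative measures $\nu_n\ge\vartheta_n$ converging weakly to a measure whose atoms are all less than $\pi/2$.

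**Lemma 3.1.** *(i) Let $\vartheta_n\rightharpoonup\vartheta$ and $\nu_n\rightharpoonup\nu$, with $\nu_n\ge0$ and $\nu_n\ge\vartheta_n$. If $\nu(\{t_0\})<\pi/r$, then there is an arc $I$ around $t_0$ such that $\int_I|E_n(\rho e^{it})|^r dt\le C$ for all $\rho\le1$ and all large $n$.*

*(ii) If $\vartheta$ is subcritical, then $E\in H^r$ for some $r>2$, $\Pi$ is $C^1$ up to $\mathbb T$, and $a$ is continuous and positive. Along a tame sequence, $E_n\to E$ in $H^r$ for some $r>2$, and $a_n\to a$ uniformly.*

*Proof.* Choose a closed arc $J$ around $t_0$ with $\nu_n(J)\le m<\pi/r$ for large $n$. For $\arg\zeta$ in a smaller arc, Jensen's inequality gives
$$|E_n(\zeta)|^r\le C\exp\Big(\frac r\pi\int_J\log\frac2{|e^{it}-\zeta|}\,d\nu_n\Big)\le C\int_J|e^{it}-\zeta|^{-rm/\pi}\frac{d\nu_n}{\nu_n(J)},$$
the case $\nu_n(J)=0$ being trivial. Integration proves (i).

For a tame sequence, $E_n$ is therefore bounded in some $H^r$ with $r>2$. The Taylor coefficients of $\log E_n$ converge and are uniformly $O(1/k)$, so $\log E_n\to\log E$ in $H^2$. After decreasing $r$, we obtain $E_n\to E$ in $H^r$. By the Hardy–Littlewood embedding $H^r\subset L^{2r}(\mathbb D)$, the functions $|f_n'|^2$ converge in $L^r$ near $\mathbb T$. They also converge in $L^1(\mathbb D)$. The boundary $W^{2,r}$ estimate gives $\Pi_n\to\Pi$ in $C^1$ near $\mathbb T$. A constant subcritical sequence is tame, and $a>0$ by (3.4). ∎

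For subcritical $\vartheta$ we have $2\zeta\Pi_\zeta=-a$ on $\mathbb T$, so that
$$\bar Z=f-ge^{i\theta}\quad\text{on }\mathbb T,\qquad g:=a/|f'|.\tag{3.5}$$

### 3.2. The Moment Identities

**Lemma 3.2.** *Let $\vartheta$ be subcritical, and let $M=a\,\vartheta-|f'|^2dt$. Then $\Phi=\mathcal H[M]$, and*
$$\int_{\mathbb T}dM=0,\qquad \int_{\mathbb T}\cos t\,dM=\pi(1-\omega)F'(0).\tag{3.6}$$
*On every arc where $\vartheta$ is smooth, $\operatorname{Im}\Phi=g_t|f'|$.*

*Proof.* Where $\vartheta$ is smooth, $f_t=ie^{i\theta}|f'|$, and (3.5) gives $Z_t=e^{-i\theta}(-i|f'|-g_t+ig\theta_t)$. Hence
$$\Phi=-Z_tf_t=a\theta_t-|f'|^2+ig_t|f'|.$$
By (3.3), $\Phi(0)=0$ and $\Phi'(0)=(1-\omega)F'(0)$. This proves the lemma for smooth $\vartheta$. The even mollifications of a subcritical measure form a tame sequence, so the general case follows from Lemma 3.1. ∎

### 3.3. The Equation for the Curvature

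We take $\omega=1$ for the plate and $\omega=\theta_w/\pi$ for the wedge. In both cases we put $\gamma_2=\pi\omega-\gamma_0$, which agrees with Theorem 2.2. For $\mu\in L^1(0,\pi)$ and $0\le b\le c\le\pi$ with $c>0$, let
$$\begin{gathered}\vartheta=\mu\,dt+2\beta_1\delta_0+\beta_2(\delta_c+\delta_{-c})-\Theta(\delta_b+\delta_{-b}),\\ \beta_1=\gamma_1-\int_0^b\mu\,dt,\qquad\beta_2=\gamma_2-\int_b^\pi\mu\,dt.\end{gathered}\tag{3.7}$$
This measure has mass $2\pi\omega$. The points $1,e^{ib},e^{ic}$ will correspond to $P_1,\infty,P_2$. We allow $\Theta=0$ as a limiting value.

Let $\mathcal O$ be the relatively open set on which $\beta_1<\pi/4$ and $\beta_2<\pi/2$, with $\beta_2<\pi/4$ if $c=\pi$. On $\mathcal O$ define
$$T=|f'|^2/a\in L^1(0,\pi).$$
Every sequence in a small neighborhood of a point of $\mathcal O$ has a tame subsequence. By Lemma 3.1, $T$ is continuous and locally compact, jointly in $\mu$ and all the parameters.

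A *solution* is a point of $\mathcal O$ such that
$$\mu=T,\qquad 0<b<c,\qquad (1-\omega)F'(0)=0.\tag{3.8}$$
If $\omega=1$ and $\psi$ is an automorphism of $\mathbb D$ fixing $\pm1$, then $f\circ\psi$ has the form (3.1), up to real additive and positive multiplicative constants, with $\vartheta$ replaced by its pullback. The measure $T\,dt$ is pulled back in the same way. Thus such a change of variable preserves solutions.

**Lemma 3.3.** *A solution with $\Theta>0$ has the following properties.*

*(i) $f$ and $Z$ are smooth up to $\mathbb T\setminus\{0,\pm b,\pm c\}$, and*
$$E=E_*\,q_0^{-\beta_1/\pi}q_c^{-\beta_2/\pi}q_b^{\Theta/\pi},\tag{3.9}$$
*where $\log E_*$ is Hölder continuous on $\overline{\mathbb D}$.*

*(ii) $\beta_1,\beta_2>0$, and for some $K>0$,*
$$\Phi=\frac{K\zeta^2(1-\zeta^2)}{q_0\,q_b\,q_c}.\tag{3.10}$$

*(iii) $g$ increases strictly from $0$ to $\infty$ on $(0,b)$, decreases strictly from $\infty$ to $0$ on $(b,c)$, and increases strictly from $0$ on $(c,\pi)$. On these intervals, $|g_t|=|\Phi|/|f'|$ and $\bar Z_t=-g_te^{i\theta}$.*

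*Proof.* By Lemma 3.1, $\mu=T\in L^{r}$ for some $r>1$, which gives (3.9). If $\log E$ is $C^{k,\epsilon}$ up to an arc without atoms, then so is $\mu=T$, by the Schauder estimates for $\Pi$. Hence $\theta$ and $\log E$ are $C^{k+1,\epsilon}$ there. This proves (i).

Since $\mu=T$, the measure $M$ is purely atomic. Then (3.6) gives
$$\beta_1a(0)=\Theta a(b)\frac{\cos b-\cos c}{1-\cos c},\qquad \beta_2a(c)=\Theta a(b)\frac{1-\cos b}{1-\cos c},$$
and both numbers are positive. Moreover,
$$\Phi=\frac{1-\zeta^2}{\pi}\Big(\frac{\beta_1a(0)}{q_0}+\frac{\beta_2a(c)}{q_c}-\frac{\Theta a(b)}{q_b}\Big).\tag{3.11}$$
Over the denominator $q_0q_bq_c$, the sum in parentheses has a numerator $N$ with $N(\zeta)=\zeta^4N(1/\zeta)$ and $N(0)=N'(0)=0$. So $N$ is a multiple of $\zeta^2$, and the multiple is positive because $N(1)>0$. This proves (ii).

On the circle, (3.10) becomes
$$\Phi(e^{it})=\frac{iK\sin t}{4(1-\cos t)(\cos t-\cos b)(\cos t-\cos c)}.\tag{3.12}$$
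Lemma 3.2 gives the sign and size of $g_t$, and (3.9) gives the limits of $g$. The last formula follows from (3.5) and $g\theta_t=|f'|$. ∎

Along a convergent sequence of fixed points in $\mathcal O$, the densities $\mu$ are bounded in some $L^r$ with $r>1$. Hence the factors $E_*$ converge uniformly.

## 4. Geometric Properties of the Solutions

In this section $0<\Theta\le\pi$. A *wedge solution* is a solution with $c=\pi$ and with parameters as in Theorem 2.2. Then $F'(0)=0$, so $Z(0)=0$.

A *plate solution* is a solution with $\omega=1$ and $c<\pi$. In this case, adding a real constant to $f$ adds the same constant to $Z$ and leaves $\Pi$ and $\Phi$ unchanged. We always choose this constant so that $Z(-1)=0$. Then $f(-1)=-g(\pi)$.

By (3.10), $\zeta^{\omega-1}Z'>0$ on $(-1,1)$. For the plate, $\bar Z$ therefore maps $[-1,1]$ injectively onto a segment $[O,P_1]$. For the wedge, it maps $[0,1]$ and $[-1,0]$ injectively onto segments $[O,P_1]$ and $[O,P_2]$ of the two faces. In both cases $P_1=f(1)>0$, and we write
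$$P_2=f(e^{ic}),\qquad V=f(e^{ib}),\qquad\alpha=\arg V.$$

### 4.1. Monotonicity along the Free Boundary

Let $\Gamma_1$ and $\Gamma_2$ be the arcs traced by $u=f(e^{it})$ for $t\in[0,b]$ and $t\in[b,\pi]$. We parametrize them by $\theta\in[0,\gamma_1]$ and $\theta\in[\gamma_0,\pi\omega]$, and write $s(\theta)=g$ and $z=\bar Z$. The corners $P_1$ and $P_2$ correspond to the intervals $[0,\beta_1]$ and $[\theta_+-\beta_2,\theta_+]$, where $\theta_+=\theta(c-)+\beta_2$. On these intervals $u$ is constant and $s=0$.

Write $u=(h+ij)e^{i\theta}$. Since $du=ise^{i\theta}d\theta$, we have
$$h'=j,\qquad j'=s-h,\qquad j''+j=s',\qquad \tfrac12(|u|^2)'=sj,\qquad(\operatorname{Im}u)'=s\cos\theta.\tag{4.1}$$
By Lemma 3.3, $s'\ge0$ on $\Gamma_1$. On $\Gamma_2$, we have $s'\le0$ for $\theta<\theta_+$ and $s'>0$ for $\theta_+<\theta<\pi\omega$. Green's formula gives
$$\int_{\Gamma_1\cup\Gamma_2}s^2d\theta=\int_0^\pi a\,dt=2\int_{\mathbb D^+}|f'|^2dA=\int_{\Gamma_1\cup\Gamma_2}hs\,d\theta.\tag{4.2}$$

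**Lemma 4.1.** *For a wedge solution, $V\ne0$ and $0<\alpha<\theta_w$. In particular, (2.1) holds.*

*Proof.* If $\gamma_1\le\pi/2$, then $\operatorname{Im}V>0$ by (4.1). Otherwise $\gamma_0>-\pi/2$, so on each $\Gamma_k$ the minimum of $\operatorname{Im}u$ is attained at an end point. On $[-1,1]$ we have $\operatorname{Im}f\ge0$. If $\operatorname{Im}V\le0$, the harmonic function $\operatorname{Im}f$ would attain its minimum over $\overline{\mathbb D^+}$ at $e^{ib}$. This contradicts the Hopf lemma, since $f'(e^{ib})=0$.

The reflection $f\mapsto e^{i\theta_w}\overline{f(-\bar\zeta)}$ exchanges the two faces, and gives $\operatorname{Im}(e^{-i\theta_w}V)<0$. Finally, $\gamma_0<0$ and $\theta_w<\gamma_1$ because $\gamma_1,\gamma_2<\Theta$. ∎

Put $\theta_\flat=\max\{\gamma_0,-\pi/2\}$, and let $u(\theta_\flat)$ be the corresponding point of $\Gamma_2$. A plate solution is *admissible* if $V\neq0$, (2.1) holds, and $\operatorname{Im}u(\theta_\flat)\ge0$. By (4.1), both arcs then lie in the closed upper half-plane, and
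$$\operatorname{Im}u\ge\operatorname{Im}u(\theta_\flat)\quad\text{on }\Gamma_2\cap\{\theta\le\pi/2\}.\tag{4.3}$$

**Lemma 4.2.** *For a wedge solution or an admissible plate solution,*
$$j\le-|V|\frac{\sin(\gamma_1-\alpha)}{\sin\gamma_1}\sin\theta\ \text{ on }\Gamma_1,\qquad j>0\ \text{ on }\Gamma_2\cap\{\theta<\pi\omega\}.\tag{4.4}$$
*Thus $|u|$ decreases along $\Gamma_1$ and increases along $\Gamma_2$. The continuous branch of $\arg u$ that vanishes at $P_1$ lies in $(\theta-\pi,\theta]$ on $\Gamma_1$ and in $[\theta,\theta+\pi)$ on $\Gamma_2$, and its final value is $\pi\omega$.*

*Proof.* On $\Gamma_1$ we have $j''+j\ge0$, $j(0)=0$, and $j(\gamma_1)=-|V|\sin(\gamma_1-\alpha)$. The comparison principle holds on an interval of length $\gamma_1<\pi$, and gives the first inequality. For the wedge, the second follows by reflection.

Consider $\Gamma_2$ for the plate. At $\theta=\pi$ we have $z=0$, so $j=j'=0$. Therefore
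$$j(\theta)=\int_\theta^\pi\sin(\theta'-\theta)\,ds(\theta')>0\qquad\text{for }\max\{0,\theta_+\}\le\theta<\pi.\tag{4.5}$$
Also $j(\gamma_0)=|V|\sin(\alpha-\gamma_0)>0$. Suppose that the first zero $\theta_*$ of $j$ is less than $\pi$. There $j'\le0$ and $|u|\ge|V|$, so $u=he^{i\theta_*}$ with $h>0$. Since $\operatorname{Im}u\ge0$ and $\theta_*>-\pi$, we get $\theta_*\ge0$. By (4.5), $\theta_*<\theta_+$. The interval $[\theta_*,\theta_+]$ is shorter than $\pi$, and $j''+j\le0$ on it. Duhamel's formula gives $j(\theta_+)\le0$, contrary to (4.5).

The statements on $|u|$ and $\arg u$ follow from (4.1), (4.4), and (2.1). ∎

**Lemma 4.3.** *For an admissible plate solution, $|V|<g(\pi)<P_1$ and $\theta_+-\gamma_0\le\pi$. Moreover,*
$$\operatorname{Im}u(\theta_\flat)\ge\min\Big\{\operatorname{Im}V,\ \int_{\Gamma_1}s\sin(\gamma_1-\theta)\,d\theta\Big\}>0,\tag{4.6}$$
*and $f$ maps $\mathbb D$ conformally onto a Jordan domain.*

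*Proof.* 1. Lemma 4.2 gives $|V|<|f(-1)|=g(\pi)$. If $g(\pi)\ge P_1$, the nonconstant harmonic function $\operatorname{Re}F$ attains its maximum at $-1$. But $F'(-1)=Z(-1)f'(-1)=0$, which the Hopf lemma forbids.

If $j''+j\le0$ near $[x,x+\pi]$, then $j(x)+j(x+\pi)\le0$. Hence (4.4) forces $\theta_+-\gamma_0\le\pi$.

2. If $\gamma_0\ge-\pi/2$, then $u(\theta_\flat)=V$. Otherwise $\gamma_1<\pi/2$. Put $X=u(\theta_\flat)$. The function $\operatorname{Re}(e^{-i\gamma_1}u)$ has derivative $s\sin(\gamma_1-\theta)$, which is nonnegative on $\Gamma_1$ and on $\Gamma_2\cap\{\theta\le\gamma_1\}$. Thus
$$\int_{\Gamma_1}s\sin(\gamma_1-\theta)\,d\theta\le(\operatorname{Re}X-P_1)\cos\gamma_1+\operatorname{Im}X\sin\gamma_1\le\operatorname{Im}X,$$
because $|X|<P_1$ by Step 1. This proves (4.6).

3. By (4.1) and (4.6), both arcs lie in the open upper half-plane, apart from $f(\pm1)$. Each is simple, since $|u|$ is strictly monotone on it. On $\Gamma_1\setminus\{V\}$ we have $\operatorname{Re}(e^{-i\gamma_1}(u-V))<0$ and $\arg u\le\gamma_1$. On $\Gamma_2$, the first inequality fails when $\theta\le\gamma_1$, and the second fails when $\theta>\gamma_1$. So $f$ is injective on $\mathbb T$, and therefore in $\mathbb D$. ∎

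### 4.2. Return to the Physical Plane

**Proposition 4.4.** *For an admissible plate solution, or a wedge solution, $z=\bar Z$ is injective on $\mathbb D^+$. The domain $\Omega=\bar Z(\mathbb D^+)$ and the functions $u=f$, $p=\Pi$ solve Problem 2 and have all the properties listed in Theorem 2.1, or Theorem 2.2, respectively.*

*Proof.* 1. *The boundary curve is simple.* On the free surface,
$$z=(h-s+ij)e^{i\theta},\qquad dz=-e^{i\theta}ds,\qquad d\arg z=j\,ds/|z|^2.$$
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the images of $(0,b)$, $(b,c)$, $(c,\pi)$; the last is absent for the wedge. By (4.4), $\arg z$ is strictly monotone on each of them, with the following ranges:

- On $\Sigma_1$, it decreases from $0$ at $P_1$ to $\gamma_1-\pi$ at infinity.
- On $\Sigma_2$, it increases from $\arg P_2\in(0,\pi)$ to $\gamma_0+\pi$ at infinity.
- On $\Sigma_3$, it increases from $\arg P_2$ to $\pi$ at $O$.

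For the wedge, $\arg P_2=\theta_w$. Hence the three open arcs are simple and avoid $W$, and $\Sigma_1$ is disjoint from the other two.

To separate $\Sigma_2$ from $\Sigma_3$, let $y=\operatorname{Im}(e^{-i\theta_+}(z-P_2))$, so that $dy=\sin(\theta_+-\theta)\,ds$. Since $\theta_+-\gamma_0\le\pi$, we have $y>0$ on $\Sigma_2$. On $\Sigma_3$ we have $0<\theta-\theta_+<2\pi$. There $y$ first decreases from $0$ and then possibly increases, and its final value is $-j(\theta_+)<0$. So $y<0$ on $\Sigma_3$.

2. *Behavior at infinity.* Let $\rho=|\zeta-e^{ib}|\to0$. Then $2\zeta\Pi_\zeta\to-a(b)$. By (3.3) and (3.9),
$$|z|\asymp\rho^{-\Theta/\pi},\qquad|u-V|\asymp\rho^{1+\Theta/\pi},$$
and all limit values of $\arg(-z)$ lie in $[\gamma_0,\gamma_1]$. Also $\mu\asymp\rho^{2\Theta/\pi}$. The distance from $z\in\Sigma_1$ to the line $V+e^{i\gamma_1}\mathbb R$ is therefore at most $|u-V|+g|\theta-\gamma_1|=O(\rho^{1+\Theta/\pi})$. The same holds for $\Sigma_2$ with $\gamma_0$.

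3. *Injectivity.* By Step 2, $Z$ omits a disc, with center $Z_*$ say. The function $1/(Z-Z_*)$ is continuous on $\overline{\mathbb D^+}$, holomorphic inside, and injective on the boundary. By the argument principle it is a homeomorphism onto a closed Jordan domain. The set $W\setminus\partial\Omega$ is connected, and its distant points lie outside $\Omega$ by Step 2. Hence $\Omega\cap W=\emptyset$.

4. *The equations.* The function $\bar u$ is holomorphic in $z$. By (3.3), $dp=\operatorname{Re}((Z-\bar f)\,df)=(z-u)\cdot du$, which is the first equation in (1.2). On a wetted face, $u$ is parallel to that face by (3.1). On the free surface, $p=0$ and $u-z=se^{i\theta}$ is tangent.

The map $\bar Z$ reverses orientation, so the liquid lies to the right as $t$ increases. The tangent turns to the left, since $\theta_t=\mu>0$. For the plate, $\theta=\pi$ at $O$, which gives the tangency. By (3.9) and (3.10), the angles of $\Omega$ at $P_1,P_2$ are $\beta_1,\beta_2$. Their bounds follow from Lemma 3.3 and the definition of $\mathcal O$. The bounds on $|u|$ for the plate follow from Lemmas 4.2–4.3 and the maximum principle. For the wedge, $|u|\asymp|\zeta|^\omega$ and $|z|\asymp|\zeta|^{2-\omega}$ near $\zeta=0$. ∎

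Multiplying $f$ and $Z$ by a positive constant gives any prescribed value of $|V|$.

## 5. A Priori Estimates and Compactness

For plate solutions,
$$\operatorname{Im}u(\theta_\flat)=\operatorname{Im}V+\int_{\{t\in(b,\pi):\,\theta(t)<0\}}\min\{\cos\theta,0\}\,|f'|\,dt .$$
By Lemma 3.1 and the remark ending §3, both $V$ and $\operatorname{Im}u(\theta_\flat)$ depend continuously on the solution.

**Proposition 5.1.** *(a) Consider a sequence of wedge solutions whose parameters converge to a triple $(\gamma_1,\gamma_2,\Theta)$ as in Theorem 2.2. Then a subsequence of $(\mu_n,b_n)$ converges in $L^1\times(0,\pi)$ to a wedge solution.*

*(b) Fix $\gamma_1$, and consider admissible plate solutions with $b=\gamma_1$ and $(\Theta_n,\alpha_n)\to(\Theta,\alpha)$. If $\Theta>0$ and $\alpha$ satisfies (2.1), then a subsequence of $(\mu_n,c_n)$ converges in $L^1\times(\gamma_1,\pi)$ to an admissible solution with $\arg V=\alpha$. If $\Theta=0$, then $\mu_n\to1$ in $L^1$.*

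*Proof.* For the plate, $f_n(-1)<0<f_n(1)$. We compose with an automorphism fixing $\pm1$ so that $f_n(0)=0$; the point $b_n$ then varies. In both cases, Lemma 4.2 shows that $f_{0,n}=f_n/\zeta^{\omega_n}$ has winding number zero on $\mathbb T$. Hence $|f_{0,n}|\ge|V_n|$ in $\mathbb D$. We scale so that $|V_n|=1$, and pass to subsequences without comment. The argument has five steps.

**Step 1. The lengths $L_1,L_2$ of $\Gamma_1,\Gamma_2$, and $\int s^2d\theta$, are bounded.** We omit the index $n$.

For the wedge, close up $\Gamma_1$ and its mirror image by the segments from $O$ to $V$ and $\bar V$. The resulting curve has length $2(L_1+1)$ and signed area $\int_{\Gamma_1}hs\,d\theta$. Treat $\Gamma_2$ in the same way. The Cauchy–Schwarz inequality, (4.2), and the isoperimetric inequality give
$$\frac{L_1^2}{\gamma_1}+\frac{L_2^2}{\gamma_2}\le\int s^2d\theta\le\frac{(L_1+1)^2+(L_2+1)^2}{\pi}.$$
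This suffices, since $\gamma_1$ and $\gamma_2$ stay away from $\pi$.

For the plate, $|h|\le P_1$, so (4.2) gives $\int s^2d\theta\le2\pi P_1^2$. It remains to bound $P_1/|V|$. If this ratio is unbounded, we rescale for the moment so that $P_1=1$ and $\varepsilon=|V|\to0$. Then $G=f(\mathbb D)$ lies in the unit disc and contains $\{|u|<\varepsilon\}$. The chord $[\bar V,V]$ cuts off a Jordan domain $G_1\subset G$ bounded by this chord, $\Gamma_1$, and the mirror image of $\Gamma_1$.

The function $p=\Pi\circ f^{-1}$ satisfies $0<p\le\frac12$ and $\int_G|\nabla p|^2=2\int_Gp\le\pi$. Let $\chi=0$ for $|u|\le\varepsilon$ and $\chi=1$ for $|u|\ge\sqrt\varepsilon$, with $\chi$ affine in $\log|u|$ in between. Then $\|\nabla\chi\|_2\to0$. Green's formula and the isoperimetric inequality give
$$\int_{\Gamma_1}\chi s^2d\theta=\frac12\int_{G_1}(2\chi-\nabla p\cdot\nabla\chi)\le\frac{(L_1+\varepsilon)^2}\pi+o(1).$$
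The length of any subarc of $\Gamma_1$ is at most its chord divided by $\cos(\gamma_1/2)$. So $1-\varepsilon\le L_1\le C$, and the subarc where $|u|\le\sqrt\varepsilon$ has length $o(1)$. By Cauchy–Schwarz, $L_1^2\le(\gamma_1/\pi)L_1^2+o(1)$, a contradiction.

**Step 2. Passage to the limit.** Now $1\le|f_{0,n}|\le C$. Thus $f_n$ is given by (3.1) up to a factor bounded above and below, and $E_n$ is bounded in $H^1$. Let $b_n\to b$, $c_n\to c$, $\vartheta_n\rightharpoonup\vartheta$, and
$$0\le\nu_n:=\vartheta_n+\Theta_n(\delta_{b_n}+\delta_{-b_n})\rightharpoonup\nu .$$
Then $f_n\to f$, where $f$ is a positive multiple of the map (3.1) for $\vartheta$, with $E\in H^1$. In particular $f_0\in C(\overline{\mathbb D})$, and (3.2) gives
$$\vartheta(\{t\})<\pi\quad\text{for all }t.\tag{5.1}$$
The Taylor coefficients of $f_{0,n}$ are uniformly $O(1/k)$, so $f_n\to f$ in $L^2(\mathbb T)$ and almost everywhere. Also $\theta_n\to\theta$ almost everywhere. The functions $F_n,Z_n,\Phi_n$ converge to those defined by (3.3) for $f$, and (3.10) holds with some $K\ge0$.

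**Step 3. If $K=0$, then $\Theta=0$.** In this case $Z$ is a real constant $x_0$, and $F'=x_0f'$. If $\omega<1$, this forces $x_0=0$. Then $|f_0|$ is constant on $\mathbb T$, so $f=R\zeta^\omega$. If $\omega=1$, then $|f-x_0|$ is a constant $R$ on $\mathbb T$. Thus $(f-x_0)/R$ is a finite Blaschke product without critical points, hence an automorphism of $\mathbb D$. In either case $\vartheta$ is smooth and positive, and
$$f(e^{it})=x_0+Re^{i\theta(t)},\qquad j_n\to-x_0\sin\theta(t)\quad\text{for a.e. }t\in(0,\pi).$$

Suppose that $\Theta>0$. Then $\sin(\gamma_1-\alpha_n)\ge\kappa$, by hypothesis for the plate and by Lemma 4.1 for the wedge. If $b>0$, the first inequality in (4.4) gives $x_0>0$. For the wedge this implies $b=0$. By reflection it also implies $b=\pi$, which is absurd.

For the plate, $b<\pi$ because $\theta_n\le\gamma_1$ on $(0,b_n)$. The second inequality in (4.4) gives $x_0\le0$, so $b=0$. The right side of (4.6) is bounded below, because $\int_{\Gamma_1}s_n\,d\theta\ge\sin\alpha_n\ge\kappa$ and $\int s_n^2d\theta\le C$. By (4.3), $R\sin\theta(t)\ge\kappa$ for almost all small $t>0$. This is impossible.

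**Step 4. If $K>0$, then $0<b<c$ and the sequence is tame.** Since $\operatorname{Re}F$ is continuous on $\overline{\mathbb D}$, we have $F^{(k)}=o((1-|\zeta|)^{-k})$ for $k=1,2$. Also $\mathcal H[\vartheta]=O((1-|\zeta|)^{-1})$. By (3.3), $\Phi=o((1-|\zeta|)^{-2})$. So the poles in (3.10) are simple, which means $0<b<c$.

By Lemma 3.3, $g_n(t)=\int_J|\Phi_n|/|f_n'|$. Here $J$ joins $t$ to $0$ if $t<b_n$, and to $c_n$ if $t>b_n$. By (3.12), $|\Phi_n|\ge\kappa\sin t$. Hence
$$g_n(t)\ge\Big(\int_J|\Phi_n|^{1/2}\Big)^2\Big/\int_J|f_n'|\ge\kappa\tag{5.2}$$
for large $n$, locally uniformly away from $0$ and $\pm c$.

Let $I=\mathbb T\setminus\{0,\pm b,\pm c\}$. By (5.1), (5.2), and Lemma 3.1(i), $\mu_n=|f_n'|/g_n$ is bounded in some $L^r$, $r>1$, near each point of $I$. So $\log E_n$ converges locally uniformly up to $I$. The same then holds for $f_n$, $Z_n$, $\theta_n$, and $g_n=|\bar Z_n-f_n|$. On $I$ we obtain
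$$\bar Z=f-ge^{i\theta},\qquad|g_t|=|\Phi|/|f'|,\qquad\nu=(|f'|/g)\,dt.\tag{5.3}$$

Let $t_0\in\{0,b,c\}$, and suppose that $m=\vartheta(\{t_0\})>0$. By (3.2), $|Z'|\le C|\zeta-e^{it_0}|^{m/\pi-1}$, so $Z$ is continuous at $e^{it_0}$. Hence $ge^{i\theta}$ has the same limit from both sides, while $\theta$ jumps by $m\in(0,\pi)$. It follows that $g(t_0\pm)=0$. Then (5.3) gives
$$g\le C|t-t_0|^{m/\pi},\qquad |f'|/g\ge\kappa|t-t_0|^{-2m/\pi}.$$
Since $\nu$ is finite, $m<\pi/2$. This bounds the atoms of $\nu$ at $0$ and $\pm c$.

At $t_0=b$, the conclusion $g(b\pm)=0$ contradicts (5.2). So $\vartheta(\{b\})\le0$. Lemma 3.1(i), applied to the constant sequences $\vartheta$ and $\vartheta^+$, gives $f'\in L^2$ near $b$. By (5.2), the density in (5.3) is in $L^2$ near $b$, and then $f'$ is bounded there by (3.1). Thus $|g_t|\ge\kappa/|t-b|$, and $g(b\pm)=\infty$. The monotonicity of $g_n$ gives
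$$\nu_n((b-\delta,b+\delta))\le C/\min\{g_n(b-\delta),g_n(b+\delta)\}.$$
Letting $n\to\infty$ and then $\delta\to0$, we find $\nu(\{b\})=0$. The sequence is tame.

**Step 5. Conclusion.** If $K>0$, Lemma 3.1 shows that $\mu_n=|f_n'|^2/a_n$ converges in $L^1$, and the limit satisfies (3.8) in $\mathcal O$. Since $\Phi$ has a pole at $e^{ib}$, (3.11) forces $\Theta>0$. Together with Step 3, this shows that $K>0$ exactly when $\Theta>0$. Part (a) follows.

For the plate with $\Theta>0$, the limit has $\beta_2>0$. If $c=\pi$, then (3.9) gives $|f_n'(-1)|\to\infty$, so $g_n(\pi)\to0$. This contradicts $g_n(\pi)>|V_n|=1$. Hence $c<\pi$. As $b\in(0,\pi)$, the automorphisms that restore the original variable converge. The limit is admissible by continuity.

For the plate with $\Theta=0$, we have $K=0$. Then $\nu=\vartheta$ is smooth, so the sequence is tame and $\mu_n$ converges in $L^1$. Also $\theta(b)=\gamma_1$, so $b\in(0,\pi)$. In the original variable, $(f-x_0)/R$ is an automorphism fixing $\pm1$ and $e^{i\gamma_1}$. It is the identity, and so $\mu_n\to1$. ∎

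## 6. Proof of Theorem 2.1: Existence for the Plate

We use the Leray–Schauder degree for locally compact perturbations of the identity with compact zero set. It is invariant under homotopies, on varying open sets, whose total zero set is compact; see [10].

Denote the data of the theorem by $\Theta_1,\gamma_1,\alpha_1$. We fix $\omega=1$ and $b=\gamma_1$, and follow the path
$$\alpha(\Theta)=\gamma_1-(\gamma_1-\alpha_1)\Theta/\Theta_1,\qquad0<\Theta\le\Theta_1,$$
along which (2.1) holds.

**Step 1. The degree.** Among the plate solutions $(\mu,c,\Theta)$, those with $\operatorname{Im}V>0$ and $\operatorname{Im}u(\theta_\flat)>0$ form a relatively open set. They are therefore exactly the fixed points lying in some open subset $\mathcal U$ of $\mathcal O\cap\{\gamma_1<c<\pi,\ 0<\Theta\le\Theta_1\}$. On these fixed points, $A=\arg V-\alpha(\Theta)$ is bounded and continuous. Extend $A$ to $\mathcal U$ by Tietze's theorem, and set
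$$\mathcal F_\Theta(\mu,c)=(\mu-T,\ A).$$
By Lemma 4.3, the zeros of $\mathcal F_\Theta$ are precisely the admissible solutions with $\arg V=\alpha(\Theta)$. By Proposition 5.1, the degree of $\mathcal F_\Theta$ is defined and independent of $\Theta$. Moreover, $\mu\to1$ uniformly over the zeros as $\Theta\to0$.

**Step 2. Linearization.** For $\Theta=0$ and $\mu=1$, we have $\vartheta=dt$ and $f=\zeta$. In general, $T$ depends only on $m=\vartheta-dt$, an even measure of mass zero. The map $m\mapsto\log E$ is bounded and linear into every $H^r$, $r<\infty$, for the total variation norm. On a small ball, $E$ is bounded in $H^8$, by the proof of Lemma 3.1. So $m\mapsto E\in H^4$ and $m\mapsto T\in L^1$ are $C^1$ near $0$.

Let $m_k$ be the Fourier coefficients of $m$. To first order, (3.1) and (3.4) give
$$|f'(\rho e^{it})|^2=1+\sum_{k\ne0}\frac{2m_k}{|k|}\rho^{|k|}e^{ikt},\qquad a=1+\sum_{k\ne0}\frac{2m_k}{|k|(|k|+1)}e^{ikt}.$$
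Hence the derivative of $T$ at $m=0$ is
$$\mathcal Km=\sum_{k\neq0}\frac{2m_k}{|k|+1}e^{ikt},$$
which is convolution with an $L^2$ function. The derivative of $\mu-T$ with respect to $\mu$ is $\mathcal L_cv=v-\mathcal Km$, where
$$m=v\,dt+2\dot\beta_1\delta_0+\dot\beta_2(\delta_c+\delta_{-c}),\qquad\dot\beta_1=-\int_0^{\gamma_1}v,\quad\dot\beta_2=-\int_{\gamma_1}^\pi v.$$
This is a compact perturbation of the identity, norm continuous in $c\in[\gamma_1,\pi]$.

Suppose that $\mathcal L_cv=0$. The modes $k=0$ and $k=1$ give $\dot\beta_1+\dot\beta_2=0$ and $\dot\beta_1+\dot\beta_2\cos c=0$, so $\dot\beta_1=\dot\beta_2=0$. The remaining modes show that $v$ is a multiple of $\cos t$. Since $\int_0^{\gamma_1}v=0$, we get $v=0$. Thus $\mathcal L_c$ is invertible, uniformly in $c$.

By the contraction principle, there is a ball around $1$ in $L^1$ in which $T$ has exactly one fixed point $\mu(c)$, for every small $\Theta$ and every $c\in[\gamma_1,\pi]$. It is continuous in $c$, and $\|\mu(c)-1\|_1\le C\Theta$.

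**Step 3. Computation of the degree.** Fix a small $\Theta>0$. Then $\theta_\flat=\gamma_0$, and $\operatorname{Im}V$ is close to $\sin\gamma_1$ along the curve $(\mu(c),c)$, $\gamma_1<c<\pi$. So this curve lies in $\mathcal U$. By Step 1, it contains all zeros of $\mathcal F_\Theta$.

At $c=\gamma_1$, the atoms in (3.7) cancel when $\mu=1$. Hence $\mu(\gamma_1)=1$ and $f=\zeta$. As $c\downarrow\gamma_1$, we obtain $V\to e^{i\gamma_1}$ and
$$A\to\gamma_1-\alpha(\Theta)>0.$$
At $c=\pi$, Lemma 3.3 gives $\beta_2>0$. By (3.9), $g(\pi)\to0$ as $c\uparrow\pi$. Since $V=f(e^{i\gamma_1})-f(-1)-g(\pi)$, the limit of $V$ is $1+e^{i\gamma_1}+O(\Theta)$. Therefore
$$A\to\gamma_1/2-\alpha(\Theta)+O(\Theta)<0.$$

By excision, we may work in a thin tube around a compact piece of the curve that contains all zeros and has these signs at its ends. There we deform $\mu-T$ linearly into $\mathcal L_c(\mu-\mu(c))$. By Step 2, the deformed map vanishes only on the curve. We then deform $A$ into $A(\mu(c),c)$. The product formula shows that the degree is $\pm1$.

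Consequently $\mathcal F_{\Theta_1}$ has a zero, and Proposition 4.4 completes the proof. ∎

## 7. Proof of Theorem 2.2: Existence for the Wedge

We fix $c=\pi$. The wedge solutions are the zeros of
$$\mathcal G(\mu,b)=(\mu-T,\ F'(0))\qquad\text{in }\mathcal O\cap\{0<b<\pi\}.$$
Multiplying $(\gamma_1,\gamma_2,\Theta)$ by a factor in $(0,1]$ preserves the hypotheses of the theorem. By Proposition 5.1(a), it also preserves the degree of $\mathcal G$. In computing this degree we may therefore assume that $N:=\gamma_1+\gamma_2<\pi/20$.

Let $\mathcal B=\{\|\mu\|_1<2N\}\times(0,\pi)$. On its closure, $\vartheta^+$ has mass at most $10N<\pi/2$, so $T$ is defined and compact there. Every wedge solution lies in $\mathcal B$, because $\mu>0$ and $\beta_1,\beta_2>0$.

Consider the homotopy $(\mu-\lambda T,\ F'(0))$ for $0\le\lambda\le1$. If $\mu=\lambda T$, then $\mu\ge0$, and the absolutely continuous part of $M$ is $-(1-\lambda)|f'|^2dt\le0$. Integrating $1\pm\cos t$ against $M$ and using (3.6), we find
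$$\begin{aligned}\pi(1-\omega)F'(0)&\le4\beta_1a(0)-2\Theta a(b)(1+\cos b),\\ -\pi(1-\omega)F'(0)&\le4\beta_2a(\pi)-2\Theta a(b)(1-\cos b).\end{aligned}$$
These inequalities have three consequences:

- If $F'(0)=0$, then $\beta_1,\beta_2\ge0$, so $\|\mu\|_1\le N$.
- If $b=0$, then $\beta_1=\gamma_1<\Theta$, so $F'(0)<0$.
- If $b=\pi$, then $\beta_2=\gamma_2<\Theta$, so $F'(0)>0$.

Thus the homotopy has no zero on $\partial\mathcal B$. At $\lambda=0$, its degree is that of the scalar function $b\mapsto F'(0)$ at $\mu=0$, which is $1$. Hence a wedge solution exists for the original parameters. Lemma 4.1 and Proposition 4.4 complete the proof. ∎
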